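\documentclass[a4paper,10pt]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{ejem}[teo]{Example}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{{\mathrm{Lip}}_0}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Universal domains for the Lip-BPB property]{Universal domains for the Lipschitz\\ Bishop--Phelps--Bollob\'as property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B04; Secondary 46B20, 26A16, 54E50}
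\keywords{Lipschitz map; norm attainment; Bishop--Phelps--Bollob\'as property; concave metric space}

\begin{abstract}
Call a complete metric space $M$ universal if $(M,Y)$ has the Lipschitz Bishop--Phelps--Bollob\'as property for every Banach space $Y$. Chiclana and Mart\'in proved that uniformly Gromov concave spaces are universal. We replace their hypothesis by a strictly weaker one, equiconcavity, and show that it holds if and only if all the closed subsets of $M$ are universal. We determine the best modulus common to these subsets, up to absolute constants. Next, for an arbitrary $M$, we characterize in metric terms when the approximation can be achieved by perturbing each map along a single prescribed direction. As a consequence, every metric space embeds isometrically into a universal one, and every compact metric space into a compact universal one.
\end{abstract}

\maketitle

\section{Introduction}

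All Banach spaces in this paper are real, and all metric spaces are complete and have at least two points. We write $B_Y$ and $S_Y$ for the unit ball and the unit sphere of a Banach space $Y$. For a pointed metric space $M$, we denote by $\Lip(M,Y)$ the space of Lipschitz maps from $M$ to $Y$ vanishing at the base point, normed by the best Lipschitz constant $\|\cdot\|_L$. The base point is irrelevant here, and we add constants to maps without mention. Each $F\in\Lip(M,Y)$ induces an operator $\widehat F$ on the Lipschitz-free space $\F(M)$ (see \cite{wea}), whose value at the \emph{molecule} $m_{p,q}$ is
\[
\widehat F(m_{p,q})=\frac{F(p)-F(q)}{d(p,q)}\qquad (p\neq q).
\]
The map $F$ \emph{strongly attains its norm} at $(p,q)$ if $\|\widehat F(m_{p,q})\|=\|F\|_L$.

Strongly norm attaining maps are not dense when $M=[0,1]$ \cite{kms}. They are dense, for every $Y$, when $\F(M)$ has the Radon--Nikod\'ym property (see \cite[Theorem 3.1]{ccgmr}), and also for certain compact spaces containing $[0,1]$ \cite[Theorem 2.5]{cgmr}. Choi and Jung \cite{cj}, using \cite{agpp}, have shown that density for all $Y$ on all bi-Lipschitz copies of closed subsets of $M$ characterizes pure $1$-unrectifiability.

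We deal with a uniform version of density, modelled on the property for operators of \cite{aagm}. Given points $p\neq q$ and $r,s$ of $M$, put
\[
\Delta(p,q;r,s)=\frac{d(p,r)+d(s,q)}{d(p,q)},\qquad
\ell(p,q;r,s)=\frac{d(p,r)+d(r,s)+d(s,q)}{d(p,q)}-1 .
\]
Thus $\Delta$ is the relative distance between the pairs, and $\ell$ is the relative cost of going from $p$ to $q$ by way of $r$ and $s$. We have $0\leq\ell\leq2\Delta$ and $|d(r,s)/d(p,q)-1|\leq\Delta$.

\begin{defi}[\cite{cm}]\label{def:bpb}
The pair $(M,Y)$ has the \emph{Lip-BPB property} if to each $\eps>0$ there corresponds $\eta>0$ with the following property. Whenever $\|F\|_L=1$ and $\|\widehat F(m_{p,q})\|>1-\eta$, some $G\in\Lip(M,Y)$ and some $r\neq s$ satisfy
\[
\|\widehat G(m_{r,s})\|=\|G\|_L=1,\qquad \|G-F\|_L<\eps,\qquad \Delta(p,q;r,s)<\eps .
\]
\end{defi}

We call $M$ \emph{universal} if this holds for every Banach space $Y$. Let $(p,q)_z=\frac12\bigl(d(p,z)+d(z,q)-d(p,q)\bigr)$ be the Gromov product. The space $M$ is \emph{uniformly Gromov concave} if, for some $\eps_0>0$,
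\[
(p,q)_z>\eps_0\min\{d(p,z),d(z,q)\}\qquad\text{for all distinct }p,q,z\in M,
\]
and \emph{Gromov concave} if $\eps_0$ is allowed to depend on $p$ and $q$. The main theorem of Chiclana and Mart\'in \cite[Theorem 3.3]{cm} says that uniformly Gromov concave spaces are universal. Gromov concavity is not enough (see \cite[Example 3.11]{cm} and \cite[Theorem 2.1]{cgmr}). Stability results were obtained in \cite{cm2}, but to our knowledge no weaker sufficient condition for universality has been given. Our conditions are expressed by the following modulus.

\begin{defi}
Let $\theta>0$ and $p\neq q$. A point $z$ is \emph{$\theta$-interior} for $(p,q)$ if both $d(z,p)$ and $d(z,q)$ are at least $\theta d(p,q)$. We put
\[
\gamma(p,q;\theta)=\min\left\{\frac12,\ \inf\left\{\frac{2(p,q)_z}{d(p,q)}\colon z\text{ is $\theta$-interior for }(p,q)\right\}\right\}
\]
and $\gamma_M(\theta)=\inf_{p\neq q}\gamma(p,q;\theta)$. We say that $M$ is \emph{equiconcave} if $\gamma_M(\theta)>0$ for every $\theta>0$.
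\end{defi}

By \cite{ag}, the molecule $m_{p,q}$ is a preserved extreme point of $B_{\F(M)}$ exactly when $\gamma(p,q;\theta)>0$ for all $\theta$, and $M$ is called \emph{concave} when this happens for all pairs. So equiconcavity is concavity with a modulus independent of the pair. (In \cite{wea} the name ``uniformly concave'' is used for the pairwise condition.) Uniform Gromov concavity gives the linear bound $\gamma_M(\theta)\geq\min\{\frac12,2\eps_0\theta\}$, whereas equiconcavity prescribes no rate.

The paper is organized as follows. In Section \ref{sec:equi} we prove that equiconcave spaces are universal, and give one which is not even Gromov concave. We also show that the best $\eta$ valid for all closed subsets of $M$ and all $Y$ lies between $\frac\eps4\gamma_M(\frac\eps3)$ and $3\eps\gamma_M(2\eps)$. Section \ref{sec:her} contains the converse: $M$ is equiconcave if and only if all its closed subsets are universal, and this can be tested with one renorming of $\ell_2$. Hence no weaker hypothesis that passes to subsets, as uniform Gromov concavity does, can imply universality. In Section \ref{sec:dir} we leave subsets aside and characterize the spaces $M$ for which $G$ can always be taken to be a small perturbation of a multiple of $F$ in the direction of $F(p)-F(q)$. In Section \ref{sec:emb} we deduce that every metric space embeds isometrically into a universal one. In particular, universality implies neither concavity nor the Radon--Nikod\'ym property of $\F(M)$.

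We do not obtain a metric characterization of the universality of a single arbitrary space when the form of $G$ is unrestricted. That property lies between the conditions (S) of Theorem \ref{teo:dir} and (N) of Proposition \ref{prop:nec}, and Example \ref{ex:last} shows that it is strictly weaker than (S). We do characterize it for subsets of $\R$-trees and for bounded uniformly discrete spaces.

Some ideas come from earlier work. Perturbing an operator along the image of an almost norming vector goes back to Lindenstrauss \cite{lin} and is the first step in \cite[Theorem 3.3]{cm}. Ekeland's principle is a classical route to the Bishop--Phelps--Bollob\'as theorem. Nearly flat range spaces were used to obtain necessary conditions in the linear theory in \cite[Lemma 3.2 and Example 4.1]{acklm}, and for $M=\{0,1,2\}$ in \cite[Example 2.5]{cm}. The idea of adding isolated points to a segment in order to create norm attaining maps is from \cite[Theorem 2.5]{cgmr}.

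All our notions are unchanged if the metric and the maps are multiplied by the same constant, so we often assume that a given pair is at distance one.

\section{Equiconcave metric spaces}\label{sec:equi}

We begin with the extension of \cite[Theorem 3.3]{cm}.

\begin{teo}\label{teo:equi}
Every equiconcave metric space $M$ is universal. For $0<\eps\leq\frac12$ and every Banach space $Y$, one may take $\eta=\frac{\eps}{4}\gamma_M\bigl(\frac{\eps}{3}\bigr)$.
\end{teo}

We use Ekeland's principle \cite{eke} in this form. If $c$ is lower semicontinuous and bounded below on a complete metric space $(X,\varrho)$, and $\xi_0\in X$, then there is $\xi\in X$ such that $c(\xi)+\varrho(\xi,\xi_0)\leq c(\xi_0)$ and $c(\xi)\leq c(\zeta)+\varrho(\xi,\zeta)$ for all $\zeta\in X$. It gives the next lemma, which needs concavity only at one pair and one scale, and uses no density theorem. We write $k\otimes y$ for the map $x\mapsto k(x)y$.

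\begin{lem}\label{lem:key}
Let $M$ be a metric space, $0<\theta\leq\frac14$ and $0<\lambda<1$. Let $F\in\Lip(M,Y)$ with $\|F\|_L\leq1$, and let $y\in S_Y$ and $y^*\in S_{Y^*}$ with $y^*(y)=1$. Suppose that
\[
y^*\bigl(\widehat F(m_{r,s})\bigr)>1-\lambda\gamma(r,s;\theta).
\]
Then there are $k\in\Lip(M,\R)$ with $\|k\|_L\leq2$, and points $a\neq b$ with $d(a,r),d(b,s)\leq\theta d(r,s)$, such that $G=(1-\lambda)F+\lambda k\otimes y$ satisfies $\|\widehat G(m_{a,b})\|=\|G\|_L=1$.
\end{lem}

\begin{proof}
Assume $d(r,s)=1$ and write $\gamma=\gamma(r,s;\theta)$. Let $A$ and $B$ be the closed balls of radius $\theta$ centred at $r$ and $s$. For $x\neq x'$, consider the convex function
\[
\varphi_{x,x'}(t)=\bigl\|(1-\lambda)\bigl(F(x)-F(x')\bigr)+\lambda ty\bigr\|.
\]
It tends to infinity with $t$, and $\varphi_{x,x'}(0)<d(x,x')$. So it takes the value $d(x,x')$ at a unique positive number $c(x,x')$, and for $t\geq0$ we have $t<c(x,x')$ if and only if $\varphi_{x,x'}(t)<d(x,x')$. Hence $c$ is lower semicontinuous on $A\times B$. Since $\varphi_{x,x'}(t)\leq d(x,x')$ for $|t|\leq d(x,x')$, we have $c\geq d$. Applying $y^*$ gives
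\[
1>(1-\lambda)(1-\lambda\gamma)+\lambda c(r,s),
\]
so $c(r,s)<1+\gamma$. Ekeland's principle on $A\times B$, with the sum metric, provides $(a,b)\in A\times B$ such that
\begin{align}
2R:=c(a,b)+d(a,r)+d(b,s)&<1+\gamma,\label{eq:ek1}\\
c(a,b)-d(x,a)-d(x',b)&\leq c(x,x')\qquad\forall\,(x,x')\in A\times B.\label{eq:ek2}
\end{align}
Note that $\frac12\leq R<\frac34$. Define
\[
u(x)=\bigl(R-d(r,a)-d(a,x)\bigr)^+,\qquad v(x)=\bigl(R-d(s,b)-d(b,x)\bigr)^+,\qquad k=u-v.
\]
If $u(x)>0$, then $d(x,r)<R<\frac34$, so $x\notin B$. Likewise, if $v(x)>0$, then $d(x,s)<R$ and $x\notin A$. By \eqref{eq:ek1} and the definition of $\gamma$,
\begin{equation}\label{eq:out}
d(x,r)+d(x,s)>2R\qquad\forall\,x\notin A\cup B.
\end{equation}
Thus $u$ and $v$ are never both positive.

Let us check that $\|G(x)-G(x')\|\leq d(x,x')$ for $x\neq x'$. If one of the functions $u,v$ vanishes at both points, then $|k(x)-k(x')|\leq d(x,x')$ and this is clear. Otherwise we may assume $u(x)>0$ and $v(x')>0$, so that
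\[
0<k(x)-k(x')=c(a,b)-d(x,a)-d(x',b).
\]
It suffices to bound this number by $c(x,x')$. For $(x,x')\in A\times B$, this is \eqref{eq:ek2}. If $x\notin A$, then \eqref{eq:out} applies to $x$ and gives
\[
k(x)-k(x')\leq2R-d(x,r)-d(x',s)\leq d(x,s)-d(x',s)\leq d(x,x')\leq c(x,x').
\]
The case $x'\notin B$ is symmetric. Finally, $u(a)>0$ and $v(b)>0$, so $k(a)-k(b)=c(a,b)$. This means that $\|G(a)-G(b)\|=d(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:equi}]
Given $F$ and $(p,q)$ as in Definition \ref{def:bpb}, apply the lemma with $(r,s)=(p,q)$, $\lambda=\eps/4$, $\theta=\eps/3$, $y=\widehat F(m_{p,q})/\|\widehat F(m_{p,q})\|$ and any $y^*$ norming $y$. Then $\|G-F\|_L\leq3\lambda<\eps$ and $\Delta(p,q;a,b)\leq2\theta<\eps$.
\end{proof}

As $G-(1-\lambda)F$ has rank at most one, the theorem also holds within the class of Lipschitz compact maps.

Call a sequence of triples $(p_n,z_n,q_n)$, with $d_n=d(p_n,q_n)>0$, \emph{flat} if $(p_n,q_n)_{z_n}=o(d_n)$ and there is $\beta>0$ such that $z_n$ is $\beta$-interior for $(p_n,q_n)$ for all large $n$. Clearly, $M$ is equiconcave if and only if it contains no flat sequence. The next example is not covered by \cite{cm}.

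\begin{ejem}\label{ex:first}
Let $t_n=2^{-5^n}$ for $n\geq1$ and $t_\infty=0$. In the Euclidean plane, put $x_n=(t_n,t_n^2)$ and $z=(1,0)$. The compact space $M_1=\{z\}\cup\{x_n\colon1\leq n\leq\infty\}$ is equiconcave, but it is not Gromov concave.
\end{ejem}

\begin{proof}
For $i<j<l\leq\infty$, the ratio of the shortest to the longest side of the triangle $x_ix_jx_l$ is $O(t_j/t_i)=O(t_i^4)$. Along a flat sequence this ratio is bounded away from zero, and hence so are the sides of the triangles. By compactness, a subsequence would converge to three distinct collinear points. But $M_1$ contains no such points. On the other hand, $(x_\infty,z)_{x_n}=O(t_n^3)$, while $d(x_\infty,x_n)\geq t_n$.
\end{proof}

The modulus in Theorem \ref{teo:equi} also serves for every closed subset $N$ of $M$, since $\gamma_N\geq\gamma_M$. We now show that it is optimal among such moduli. Let $\eta_M(\eps)$ be the supremum of the numbers $\eta\geq0$ which work in Definition \ref{def:bpb}, for the given $\eps$, for all closed subsets of $M$ and all Banach spaces.

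\begin{teo}\label{teo:sharp}
If $M$ has at least three points and $0<\eps\leq\frac18$, then
\[
\frac{\eps}{4}\,\gamma_M\Bigl(\frac{\eps}{3}\Bigr)\leq\eta_M(\eps)\leq3\eps\,\gamma_M(2\eps).
\]
\end{teo}

For $0<\tau<1$, let $E_\tau$ be $\R^2$ with the norm $(1-\tau)\|\cdot\|_1+\tau\|\cdot\|_\infty$, which lies between $\frac12\|\cdot\|_1$ and $\|\cdot\|_1$. The basis vectors $e_1,e_2$ have norm one. Estimating each coordinate, we see that all $U,V\in\R^2$ satisfy
\begin{equation}\label{eq:defect}
\|U+V\|_\infty\leq\|U\|_\infty+\|V\|_\infty-\sigma(U,V),
\end{equation}
where $\sigma(U,V)=\min\{|U_1|-|U_2|,\,|V_2|-|V_1|\}$.

\begin{proof}[Proof of Theorem \ref{teo:sharp}]
The lower bound has been proved. For the upper one, we use subsets $N=\{p,z,q\}$ with $d(p,q)=1$ whose distances are all at least $\eps$. In such a set, $(p,q)$ is the only pair with $\Delta(p,q;\cdot,\cdot)<\eps$.

Suppose first that $\gamma_M(2\eps)=\frac12$. Take any triangle, with shortest side $(p,q)$, and put $f(q)=0$, $f(p)=1-\eps$ and $f(z)=\min\{d(z,q),1-\eps+d(z,p)\}$. Then $\|f\|_L=1$, and $|g(p)-g(q)|<1$ whenever $\|g-f\|_L<\eps$. So $\eta_M(\eps)\leq\eps$, which is enough.

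Now let $\gamma_M(2\eps)<\frac12$. Take $z'$ which is $2\eps$-interior for some $(p',q')$, with $\kappa'=2(p',q')_{z'}/d(p',q')<\frac12$. The sides of this triangle lie between $2\eps d(p',q')$ and $\frac32d(p',q')$. After relabelling its vertices and rescaling, we have
\[
\eps\leq a:=d(p,z)\leq b:=d(z,q)\leq d(p,q)=1,\qquad \kappa:=a+b-1\leq\kappa'.
\]
It suffices to prove that $\eta_M(\eps)\leq3\eps\kappa$. We distinguish two cases.

\noindent(1): $\kappa\geq a/2$. Put $f(q)=0$, $f(z)=b$ and $f(p)=1-\eps a$. Then $\|f\|_L=1$. If a norm-one $g$ with $\|g-f\|_L<\eps$ attained its norm at $(p,q)$, we would have
\[
g(p)-g(z)\geq1-b=f(p)-f(z)+\eps a,
\]
which is impossible. So $\eta_M(\eps)\leq\eps a\leq2\eps\kappa$.

\noindent(2): $\kappa<a/2$. Choose $\tau\in(0,1)$ with $\tau a(1-2\eps)>\kappa$, and define $F\colon N\to E_\tau$ by $F(p)=ae_1$, $F(z)=0$ and $F(q)=-be_2$. Then $\|F(p)-F(q)\|=1+\kappa-\tau a<1$ and $\|F\|_L=1$. If $\|G\|_L=1$ and $\|G-F\|_L<\eps$, then
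\[
\sigma\bigl(G(p)-G(z),G(z)-G(q)\bigr)\geq a(1-2\eps).
\]
By \eqref{eq:defect}, $\|G(p)-G(q)\|\leq a+b-\tau a(1-2\eps)<1$. Thus $\eta_M(\eps)\leq\tau a-\kappa$. Taking the infimum over $\tau$, we get $\eta_M(\eps)\leq2\eps\kappa/(1-2\eps)\leq3\eps\kappa$.
\end{proof}

\section{Metric spaces whose closed subsets are universal}\label{sec:her}

Let $Y_0$ be the space of square summable sequences $y=(y_n)_{n\geq1}$ in $\R^2$, with the norm
\[
\|y\|=\Bigl(\sum_n(1-2^{-n})^2\|y_n\|_1^2\Bigr)^{1/2}+\sum_n2^{-n}\|y_n\|_\infty .
\]
It is isomorphic to $\ell_2$, and its $n$th coordinate plane is $E_{2^{-n}}$. In the following converse to Theorem \ref{teo:equi}, no uniformity over the subsets is assumed.

\begin{teo}\label{teo:her}
For a metric space $M$, the following are equivalent.
\begin{enumerate}[(i)]
\item $M$ is equiconcave.
\item Every closed subset of $M$ is universal.
\item $(N,Y_0)$ has the Lip-BPB property for every countable closed $N\subseteq M$.
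\end{enumerate}
\end{teo}

The proof rests on a necessary condition for a single space.

\begin{prop}\label{prop:nec}
If $(M,Y_0)$ has the Lip-BPB property, then $M$ satisfies:
\begin{enumerate}
\item[\rm(N)] For every $\theta\in(0,\frac14]$ there is $\delta>0$ such that, for all $p\neq q$, some $r\neq s$ satisfy
\[
\Delta(p,q;r,s)\leq\theta,\qquad \ell(p,q;r,s)\leq\theta\,\Delta(p,q;r,s),\qquad\gamma(r,s;\theta)\geq\delta.
\]
\end{enumerate}
\end{prop}

Here and in the next section we use an elementary fact. Let $u,v\geq0$ be $1$-Lipschitz functions with $u\leq(P-d(\cdot,p))^+$ and $v\leq(Q-d(\cdot,q))^+$, where $P+Q\leq d(p,q)$. Then $uv=0$ and
\begin{equation}\label{eq:cones}
|u(x)-u(x')|+|v(x)-v(x')|\leq d(x,x')\qquad\forall\,x,x'\in M.
\end{equation}
Indeed, if $u(x)>0$ and $v(x')>0$, then $u(x)+v(x')\leq d(p,q)-d(x,p)-d(x',q)\leq d(x,x')$.

\begin{proof}[Proof of Proposition \ref{prop:nec}]
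Put $\eps=\theta/24$, take the corresponding $\eta$, and fix $\tau=2^{-n}<\min\{\eps,\eta\}$. Identify $E_\tau$ with the $n$th coordinate plane of $Y_0$, and let $\pi$ be the projection onto it. Then $\|\pi y\|_1\leq2\|y\|$. Since $\|y\|-\tau\|\pi y\|_\infty$ is a seminorm, \eqref{eq:defect} gives
\begin{equation}\label{eq:defect0}
\|y+y'\|\leq\|y\|+\|y'\|-\tau\sigma(\pi y,\pi y')\qquad\forall\,y,y'\in Y_0.
\end{equation}

Let $d(p,q)=1$. Put $u=(\frac12-d(\cdot,p))^+$, $v=(\frac12-d(\cdot,q))^+$ and $F=ue_1+ve_2$. By \eqref{eq:cones}, $F$ is $1$-Lipschitz even for $\|\cdot\|_1$, and $\|F(p)-F(q)\|=1-\tau/2$. The Lip-BPB property, applied to $F/\|F\|_L$, gives a norm-one $G$ with $\|G-F\|_L<2\eps$ which attains its norm at a pair $(r,s)$ with $\Delta=\Delta(p,q;r,s)<\eps$. Write $D=d(r,s)$, so that $|D-1|<\eps$.

Let $z$ be $\theta$-interior for $(r,s)$, with $2(r,s)_z\leq\frac12$. Then $d(r,z),d(z,s)\leq2$. So the vectors $\pi(G(r)-G(z))$ and $\pi(G(z)-G(s))$ are within $9\eps$, for $\|\cdot\|_1$, of $F(p)-F(z)$ and $F(z)-F(q)$. Moreover,
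\[
\sigma\bigl(F(p)-F(z),F(z)-F(q)\bigr)=\tfrac12-u(z)-v(z)=\min\{\tfrac12,d(z,p),d(z,q)\}\geq\theta-2\eps.
\]
As $\theta-11\eps\geq\theta/2$, inequality \eqref{eq:defect0} yields
\[
D=\|G(r)-G(s)\|\leq d(r,z)+d(z,s)-\tau\theta/2.
\]
Therefore $\gamma(r,s;\theta)\geq\delta:=\tau\theta/4$.

It remains to estimate $\ell$. Take $y^*\in S_{Y_0^*}$ with $y^*(G(r)-G(s))=D$. The vector $G(r)-G(s)$ is within $4\eps$ of $F(p)-F(q)=\frac12(e_1-e_2)$. So $y^*(e_1)$ and $y^*(-e_2)$ are both at least $1-10\eps$. Since $F(p)-F(r)=d(p,r)e_1$ and $F(s)-F(q)=-d(s,q)e_2$, we obtain
\[
1\geq y^*\bigl(G(p)-G(q)\bigr)\geq D+(1-12\eps)\Delta.
\]
That is, $\ell(p,q;r,s)\leq12\eps\Delta\leq\theta\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:her}]
Only (iii)$\Rightarrow$(i) remains. Suppose that $M$ contains a flat sequence $(p_n,z_n,q_n)$, and write $T_n=\{p_n,z_n,q_n\}$. Flatness survives passing to subsequences and moving the points by $o(d_n)$. Using these operations, we will find a countable closed set $N\supseteq\bigcup T_n$ and $c>0$ such that
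\begin{equation}\label{eq:isol}
\sup\bigl\{\Delta(p_n,q_n;r,s)\colon r,s\in N,\ \Delta(p_n,q_n;r,s)\leq c\bigr\}\longrightarrow0.
\end{equation}
Then $N$ fails (N). Indeed, for small $\theta$, the pairs $(r_n,s_n)$ that (N) assigns to $(p_n,q_n)$ would satisfy $\Delta(p_n,q_n;r_n,s_n)\to0$. So $z_n$ would eventually be $\theta$-interior for $(r_n,s_n)$, and $\gamma(r_n,s_n;\theta)\to0$.

We may assume that $d_n\to d_\infty\in[0,\infty]$. The three distances in $T_n$ are comparable to $d_n$. We distinguish two cases.

\noindent(1): $0<d_\infty<\infty$, or $d_\infty=0$ and $(p_n)$ has no convergent subsequence. By completeness, we may assume that each of $(p_n)$, $(z_n)$, $(q_n)$ is either convergent or $2\alpha$-separated, for some $\alpha>0$. Convergence occurs only if $d_\infty>0$, so we may replace each convergent sequence by its limit. An open ball of radius $\alpha$ contains at most one term of each separated sequence. Hence we can choose a subsequence, inductively, so that the terms of the separated sequences in each $T_n$ are at distance at least $\alpha$ from the limits and from all earlier triples. Put $N=\bigcup T_n$. Every point of $N\setminus T_n$ is at distance at least $\alpha$ from $T_n$. So $N$ is closed and, as $(d_n)$ is bounded, \eqref{eq:isol} holds.

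\noindent(2): $d_\infty=\infty$, or $d_\infty=0$ and, along a subsequence, $p_n\to x_0$. In the first alternative, let $x_0$ be any point. For each of the three sequences $(x_n)$, we may assume that $d(x_n,x_0)/d_n$ converges in $[0,\infty]$. If the limit is zero, we replace $x_n$ by $x_0$. Then, for some $\alpha>0$ and large $n$, the distances from $x_0$ to the points of $T_n\setminus\{x_0\}$ lie in $[\alpha d_n,R_n]$, where $R_n\geq d_n/2$ is the largest of them. Either $d_n\to\infty$ or $R_n\to0$. So we can pass to a subsequence for which, after renumbering, the intervals $[\alpha d_n/n,2R_n]$ are pairwise disjoint. The set $N=\{x_0\}\cup\bigcup T_n$ is closed, and each $x\in N\setminus T_n$ satisfies $d(x,x_0)<\alpha d_n/n$ or $d(x,x_0)>2R_n$. In the latter case, $x$ is at distance at least $d_n/2$ from $T_n$. In the former, it is $o(d_n)$-close to $x_0$ and, for $n\geq2$, at distance at least $\alpha d_n/2$ from $T_n\setminus\{x_0\}$. This gives \eqref{eq:isol}.
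\end{proof}

For two natural classes of spaces there is no need to pass to subsets.

\begin{cor}
\begin{enumerate}[(a)]
\item A bounded uniformly discrete metric space is universal if and only if it is uniformly Gromov concave.
\item A closed subset of an $\R$-tree is universal if and only if it is equiconcave.
\end{enumerate}
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{teo:equi}. Let $M$ be universal, so that (N) holds.

(a) Take $\theta\leq\frac14$ with $\theta\diam M<\inf_{x\neq x'}d(x,x')$. Then (N) forces $(r,s)=(p,q)$, and every $z\neq p,q$ is $\theta$-interior. So $2(p,q)_z\geq\delta d(p,q)>\delta\theta\min\{d(p,z),d(z,q)\}$.

(b) Suppose that $(p_n,z_n,q_n)$ is flat, with constant $\beta\leq1$, and let $(r_n,s_n)$ be given by (N) for $\theta=\beta/4$. The point $c_n$ of the arc $[p_n,q_n]$ nearest to $z_n$ satisfies $d(z_n,c_n)=(p_n,q_n)_{z_n}=o(d_n)$. For large $n$ it is farther than $\theta d_n$ from $p_n$ and $q_n$, so it also lies on $[r_n,s_n]$. Hence $(r_n,s_n)_{z_n}\leq d(z_n,c_n)=o(d_n)$. Since $z_n$ is $\theta$-interior for $(r_n,s_n)$, this contradicts (N).
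\end{proof}

\section{Perturbations along one direction}\label{sec:dir}

The map $G$ in Theorem \ref{teo:equi} has a special form, which is also that of the first perturbation in the proof of \cite[Theorem 3.3]{cm}. We now find exactly the spaces for which maps of this form suffice.

\begin{defi}
The pair $(M,Y)$ has the \emph{directional Lip-BPB property} if the map $G$ in Definition \ref{def:bpb} can be chosen as
\[
G=\mu F+h\otimes\widehat F(m_{p,q}),\qquad \mu\in\R,\quad h\in\Lip(M,\R),\quad|1-\mu|+\|h\|_L<\eps .
\]
\end{defi}

The condition below says that each pair is close to another one whose concavity is large compared with the cost of the detour through it.

\begin{teo}\label{teo:dir}
The pair $(M,Y)$ has the directional Lip-BPB property for every Banach space $Y$ if and only if $M$ satisfies:
\begin{enumerate}
\item[\rm(S)] For every $\theta\in(0,\frac14]$ there is $\delta>0$ such that, for all $p\neq q$, some $r\neq s$ satisfy
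\[
\Delta(p,q;r,s)\leq\theta\qquad\text{and}\qquad\ell(p,q;r,s)+\delta\leq\theta\,\gamma(r,s;\theta).
\]
\end{enumerate}
In particular, (S) implies that $M$ is universal.
\end{teo}

\begin{proof}
Throughout the proof $d(p,q)=1$. We write $m=m_{p,q}$ and $D=d(r,s)$, and we omit the arguments of $\Delta$ and $\ell$ when they are $(p,q;r,s)$. Thus $\ell=D+\Delta-1$.

\emph{Sufficiency.} Fix $\theta$ and take $\delta$ from (S). Note that $\delta\leq\frac18$. Let $\|F\|_L=1$ and $\|\widehat F(m)\|>1-\delta$, put $y=\widehat F(m)/\|\widehat F(m)\|$, and let $y^*$ norm $y$. For the pair $(r,s)$ given by (S),
\[
y^*\bigl(F(r)-F(s)\bigr)>1-\delta-\Delta=D-\ell-\delta\geq D\bigl(1-2\theta\gamma(r,s;\theta)\bigr).
\]
So Lemma \ref{lem:key} applies with $\lambda=2\theta$. It gives a norm-one $G=\mu F+h\otimes\widehat F(m)$, with $\mu=1-2\theta$ and $\|h\|_L\leq5\theta$, which attains its norm at a pair $(a,b)$ with $\Delta(p,q;a,b)\leq\theta+2\theta D\leq4\theta$. As $\theta$ is arbitrary, we are done.

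\emph{Necessity.} We may assume that $M$ has at least three points. Fix $\theta$ and put $\eps=\theta^2/24$. Let $\eta$ correspond to $\eps$ for the space $Y=\ell_\infty(B_{\Lip(M,\R)})$. We prove (S) with $\delta=\min\{\eps,\eta/2\}$.

Given $p$ and $q$, let $\mathcal A$ be the symmetric set of those $f\in B_{\Lip(M,\R)}$ such that
\begin{equation}\label{eq:A}
|f(a)-f(b)|\leq1-\delta-d(p,a)-d(b,q)\quad\text{whenever }d(p,a)+d(b,q)\leq\eps.
\end{equation}
Define $F\colon M\to Y$ by $F(x)(f)=f(x)$ for $f\in\mathcal A$, the other coordinates being zero. The set $\mathcal A$ contains $u-v$ whenever $u,v\geq0$ are $1$-Lipschitz and
\begin{equation}\label{eq:uv}
u\leq(P-d(\cdot,p))^+,\quad v\leq(Q-d(\cdot,q))^+,\quad P,Q\geq\eps,\quad P+Q=1-\delta.
\end{equation}
Indeed, $u-v$ is $1$-Lipschitz by \eqref{eq:cones}, and $v(a)=u(b)=0$ for the pairs in \eqref{eq:A}. Taking equalities in \eqref{eq:uv}, we see that $\|\widehat F(m)\|=1-\delta$. Besides, $\mathcal A$ contains the norm-one function $f_0=\min\{d(\cdot,p),d(\cdot,q)\}$, so $\|F\|_L=1$.

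By hypothesis, there is a norm-one $G=\mu F+h\otimes\widehat F(m)$, with $|1-\mu|+\|h\|_L<\eps$, which attains its norm at a pair $(r,s)$ with $\Delta<\eps$. The coordinate of $G$ indexed by $f\in\mathcal A$ is $\mu f+\widehat f(m)h$. Since $\widehat{f_0}(m)=0$, we have $\mu\leq1$.

Put $L=\ell+\delta\leq3\eps$ and $H=h(r)-h(s)$. By \eqref{eq:A}, $\|F(r)-F(s)\|\leq D-L$. The vectors $F(r)-F(s)$ and $\widehat F(m)$ are within $\eps$ of each other. So, if $H\leq0$, we would have
\[
D=\|G(r)-G(s)\|\leq(\mu-|H|)(D-L)+|H|\eps\leq\mu(D-L)<D.
\]
Hence $H>0$, and $D\leq\mu(D-L)+H$. That is,
\begin{equation}\label{eq:Hlow}
H\geq(1-\mu)D+\mu L.
\end{equation}

Let $z$ be $\theta$-interior for $(r,s)$, and put $\kappa=2(r,s)_z$. We claim that $L\leq\theta\kappa/2$. As $D\leq2$ and $L\leq\theta/2$, this gives $L\leq\theta\gamma(r,s;\theta)$, which is (S). The claim is clear if $\kappa\geq\theta/4$, because $L\leq3\eps=\theta^2/8$. So let $\kappa<\theta/4$, and put
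\[
P=d(p,r)+d(r,z),\qquad Q=1-\delta-P=d(z,s)+d(s,q)-(L+\kappa).
\]
Both numbers are at least $\theta(1-\eps)-3\eps-\theta/4\geq\eps$. The functions
\[
u=\max\bigl\{0,\ d(r,z)-d(\cdot,r),\ d(p,z)-d(\cdot,p)\bigr\},\qquad v=\bigl(Q-d(\cdot,q)\bigr)^+
\]
satisfy \eqref{eq:uv}, so $f=u-v\in\mathcal A$. We have $u(z)=v(z)=v(r)=0$ and $u(r)=d(r,z)$. Thus
\[
f(r)-f(z)=d(r,z),\qquad 1\geq\widehat f(m)=d(p,z)+Q\geq1-(L+\kappa).
\]
The corresponding coordinate of $G$ is $1$-Lipschitz, so $\mu d(r,z)+\widehat f(m)\bigl(h(r)-h(z)\bigr)\leq d(r,z)$. Hence
\[
h(r)-h(z)\leq\bigl(1-\mu+\eps(L+\kappa)\bigr)d(r,z).
\]
Exchange the roles of $(p,r)$ and $(q,s)$, and change the sign of the resulting function. In the same way, we get
\[
h(z)-h(s)\leq\bigl(1-\mu+\eps(L+\kappa)\bigr)d(z,s).
\]
Adding these inequalities and using \eqref{eq:Hlow}, we obtain
\[
\mu L\leq(1-\mu)\kappa+\eps(L+\kappa)(D+\kappa)\leq3\eps\kappa+2\eps L.
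\]
Therefore $L\leq4\eps\kappa\leq\theta\kappa/2$, as claimed.
\end{proof}

\section{Universal spaces which are not concave}\label{sec:emb}

Theorem \ref{teo:her} may suggest that every universal space is equiconcave. In fact, universality places no restriction at all on the subsets of a space.

\begin{teo}\label{teo:emb}
Every metric space embeds isometrically into a space $M$ which satisfies (S), and so is universal. If the given space is compact, or separable, then so is $M$.
\end{teo}

\begin{proof}
Embed the given space into a Banach space, and let $Z$ be its closed convex hull. It is compact, or separable, if the given space is. We obtain $M$ by adding isolated points to $Z$.

For $n\in\mathbb Z$, choose $D_n\subseteq Z$ as follows. If $Z$ is compact, $D_n$ is a finite $4^{-n}/(2\diam Z)$-net. Otherwise, $D_n$ is dense in $Z$, and countable if $Z$ is separable. Let $I$ be the set of triples $i=(p_i,q_i,w_i)$ such that, for some $n$, we have $w_i=2^{-n}$, $p_i,q_i\in D_n$ and $\|p_i-q_i\|\geq4w_i$. The set $M$ consists of $Z$ and two new points $r_i,s_i$ for each $i\in I$.

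Consider the graph on $M$ in which any $x,y\in Z$ are joined by an edge of length $\|x-y\|$, and which has edges $p_ir_i$, $r_is_i$, $s_iq_i$ of lengths
\[
w_i,\qquad\|p_i-q_i\|-2w_i,\qquad w_i.
\]
Let $d_0$ be its path metric. We can send $r_i$ and $s_i$ to points of the segment $[p_i,q_i]$, fixing $Z$, so that the lengths of all edges are preserved. Hence $d_0$ extends the metric of $Z$, and $d_0(r_i,s_i)=\|p_i-q_i\|-2w_i$. Moreover,
\begin{equation}\label{eq:gap}
d_0(r_i,z)+d_0(z,s_i)\geq d_0(r_i,s_i)+2w_i\qquad\forall\,z\neq r_i,s_i.
\end{equation}
Indeed, a path from $r_i$ to $s_i$ through $z$ leaves $\{r_i,s_i\}$ and returns to it along edges of length $w_i$. If this excursion is a loop, deleting it saves at least $2w_i$. If not, its length is at least $\|p_i-q_i\|+2w_i$.

Put $w(r_i)=w(s_i)=w_i$ and $w=0$ on $Z$. Let $\rho(x,y)=\max\{w(x),w(y)\}$ for $x\neq y$, and $\rho(x,x)=0$. This is a pseudometric, and we give $M$ the metric
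\[
d=\sqrt{d_0^2+\rho^2},
\]
which still extends that of $Z$. A new point $x$ is at distance at least $w(x)$ from all other points, and within $2w(x)$ of $Z$. So $M$ is complete. If $Z$ is separable, then $I$ is countable. If $Z$ is compact, only finitely many $w_i$ exceed a given positive number, so $M$ is compact.

To prove (S), fix $\theta\in(0,\frac14]$, and put $t=\theta/4$, $\omega=\theta^2/16$ and $\delta=\theta^2\omega^4/2$. Let $x\neq y$ in $M$ and $L=d(x,y)$. We distinguish two cases.

\noindent(1): $\rho(x,y)\geq\omega^2L$. We may assume that $w(x)=\rho(x,y)$. Consider the Euclidean unit vector $(V_1,V_2)=\bigl(d_0(x,y),\rho(x,y)\bigr)/L$. For $z\neq x,y$ we have $\rho(x,z)\geq\rho(x,y)$, so the Cauchy--Schwarz inequality gives
\[
d(x,z)\geq V_1\bigl(d_0(x,y)-d_0(z,y)\bigr)+V_2\rho(x,y)\geq L-V_1d(z,y).
\]
Thus $2(x,y)_z\geq(1-V_1)d(z,y)\geq\frac12\omega^4d(z,y)$. So $\theta\gamma(x,y;\theta)\geq\delta$, and the pair $(x,y)$ itself works.

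\noindent(2): $\rho(x,y)<\omega^2L$. Take $x',y'\in Z$ within $2\omega^2L$ of $x,y$. Then $\|x'-y'\|$ is within $4\omega^2L$ of $L$, and so $L\leq2\diam Z$. Choose $n$ with $\omega L/2<w:=2^{-n}\leq\omega L$. There are $p,q\in D_n$ within $\omega^2L$ of the points of $[x',y']$ which are at distance $tL$ from $x'$ and from $y'$, respectively. We have
\[
\tfrac34L\leq\|p-q\|\leq L-2tL+6\omega^2L.
\]
Hence $i=(p,q,w)\in I$. Put $r=r_i$ and $s=s_i$, and note that $d_0(r,s)\geq L/2$. Using $\sqrt{\alpha^2+w^2}\leq\alpha+w^2/(2\alpha)$, we get
\begin{gather*}
d(x,r),\ d(s,y)\leq tL+w+\Bigl(3+\frac1{2t}\Bigr)\omega^2L,\\
d(r,s)\leq d_0(r,s)+\omega^2L\leq L-2tL-2w+7\omega^2L\leq L.
\end{gather*}
Consequently, $\Delta(x,y;r,s)\leq\theta$ and
\[
\ell(x,y;r,s)+\delta\leq\Bigl(14+\frac1t\Bigr)\omega^2\leq\frac{8\omega^2}{\theta}=\frac{\theta\omega}{2}.
\]
Finally, \eqref{eq:gap} gives $2(r,s)_z\geq2w-\omega^2L\geq\omega L/2$ for all $z\neq r,s$. So $\gamma(r,s;\theta)\geq\omega/2$, as required.
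\end{proof}

Taking $Z=[0,1]$, we obtain a compact universal space $M$ such that $\F(M)$ contains $\F([0,1])=L_1[0,1]$ isometrically. For the spaces in \cite[Theorem 2.5]{cgmr}, the corresponding statement concerns only the density of strongly norm attaining maps.

Our last example shows that the word ``directional'' cannot be removed from Theorem \ref{teo:dir}.

\begin{ejem}\label{ex:last}
Let $M_1$ be as in Example \ref{ex:first}, and let $q=(2,0)$. The compact planar set $M_2=M_1\cup\{q\}$ is universal, but it fails (S).
\end{ejem}

\begin{proof}
We write $|\cdot|$ for the Euclidean norm. If $\Delta(x_\infty,q;r,s)\leq\theta\leq\frac14$, then $(r,s)=(x_j,q)$ for some $j\leq\infty$, and $z$ is $\theta$-interior for this pair. We have
\[
\gamma(x_j,q;\theta)\leq2(x_j,q)_z\leq t_j^4\leq t_j^3/8\leq\tfrac12(|x_j|-t_j)\leq\ell(x_\infty,q;x_j,q).
\]
So (S) fails.

To prove universality, fix $0<\eps\leq\frac12$ and put $\lambda=\eps/5$. Let $n$ be large, depending only on $\eps$, and put $t=t_n$. All constants implicit in $O(\cdot)$ are absolute. As in Example \ref{ex:first}, each flat sequence in $M_2$ has a subsequence converging to three distinct collinear points, and these must be $x_\infty,z,q$. Hence $\gamma(\cdot,\cdot;\eps/3)$ is bounded away from zero on the pairs other than $\{x_j,q\}$ with $n<j\leq\infty$. For those pairs, the proof of Theorem \ref{teo:equi} applies.

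So suppose that $\|F\|_L=1$ and $\|\widehat F(m_{x_j,q})\|>1-t^5$ for some $j>n$. Take $x_\infty$ as base point, and put $y_1=F(z)$ and $y_2=F(q)-F(z)$. These vectors lie in $B_Y$. Since $|x_j|\leq2t^5$, we have $\|y_1+y_2\|\geq2-O(t^5)$. Let $\xi$ be the first coordinate on the plane. Define $K(x)=\xi(x)y_1$ on $M_1$ and $K(q)=y_1+y_2$, so that $\|K(x)-K(x')\|\leq|\xi(x)-\xi(x')|$. Let $G_0=(1-\lambda)F+\lambda K$ and $C=\{x_l\colon n\leq l\leq\infty\}$. Define $G=G_0$ outside $C$, and
\[
G(x)=\bigl(1-|x_n-z|\bigr)y_1+(1-\lambda)\bigl(F(x)-F(x_n)\bigr)\qquad\forall\,x\in C.
\]
On $C$ we have $\|G-G_0\|=O(t)$, and the distance from $C$ to its complement is at least $t^{1/5}/2$. Hence $\|G-F\|_L\leq3\lambda$.

We claim that $\|G(x)-G(x')\|\leq|x-x'|$ except for the pair $\{x_n,q\}$. This is clear if both points are in $C$ or both are outside $C$. Let $x\in C$. If $x'=x_i$ with $i<n$, then $|x-x'|-|\xi(x)-\xi(x')|\geq t_i^3/8\geq t^{3/5}/8$, so
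\[
\|G(x)-G(x')\|\leq|x-x'|-\lambda t^{3/5}/8+O(t)\leq|x-x'|.
\]
For $x'\in\{z,q\}$, observe that
\[
G(z)-G(x_n)=|x_n-z|y_1,\qquad G(q)-G(x_n)=|x_n-z|y_1+y_2.
\]
This settles the pair $\{x_n,z\}$. If $x\neq x_n$, then $|x|=O(t^5)$ and $|x-x_n|=t+O(t^3)$, so
\[
\|G(x')-G(x)\|\leq|x'|-t+(1-\lambda)t+O(t^3)\leq|x-x'|.
\]
The claim is proved. For the remaining pair,
\[
\|G(q)-G(x_n)\|=1+|x_n-z|+O(t^5)=|x_n-q|+\tfrac14t^4+O(t^5).
\]
Thus $G$ strongly attains its norm at $(x_n,q)$, and $\|G\|_L=1+O(t^4)$. The map $G/\|G\|_L$ is at distance less than $\eps$ from $F$, and $\Delta(x_j,q;x_n,q)=O(t)$ is less than $\eps$.
\end{proof}

\end{document}
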